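\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\supp}{supp}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title[Zero-sum constants without Property B]{Zero-sum constants of certain groups of rank three without Property B}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Girard and Schmid that determines the $\eta$-constant of $C_2 \oplus C_{2m} \oplus C_{2mn}$ for all $m,n \ge 1$. The classification of extremal sequences over groups of rank two, and with it Reiher's theorem on Property B, is replaced by a linear relation between three quadratic polynomials. We also recover their results on the Erd\H{o}s--Ginzburg--Ziv constant and the multiwise Davenport constants of these groups.
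\end{abstract}

\maketitle

\section{Introduction}

Every sufficiently long sequence over a finite abelian group $G$ has a non-empty subsequence with sum $0$. The least length that guarantees this is the Davenport constant $\mathsf{D}(G)$. Asking for a subsequence with at most $\exp(G)$ terms leads to the constant $\eta(G)$, and asking for exactly $\exp(G)$ terms leads to the Erd\H{o}s--Ginzburg--Ziv constant $\mathsf{s}(G)$.

Girard and Schmid \cite{GS} determined $\eta(G)$ for the groups $G \simeq C_2 \oplus C_{2m} \oplus C_{2mn}$, and derived from it their results on $\mathsf{s}(G)$ and on the multiwise Davenport constants. They reduce the problem to a statement on the subsums of extremal sequences over $C_m \oplus C_{mn}$, which they check case by case on the list of all such sequences obtained by Schmid \cite{Schmid}. Most of the difficulty lies in that list, which depends on Reiher's theorem \cite{ReiherB} that every prime has Property B.

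In this paper we prove the statement on subsums directly, with no inverse theorem for groups of rank two. Section \ref{sec_prel} lists the classical facts that we use. Section \ref{sec_results} states the results and explains which parts of the argument come from earlier work.

\section{Preliminaries}
\label{sec_prel}

Our notation is that of \cite{GS}. Groups are finite, abelian and additive, and intervals consist of integers. A \emph{sequence} is a finite unordered list of group elements, written as a product. We write $|S|$, $\sigma(S)$ and $\supp(S)$ for the length, sum and support of $S$, and $\mathsf{v}_g(S)$ for the multiplicity of $g$. The notation $T \mid S$ means that $T$ is a subsequence of $S$, and $ST^{-1}$ is then its complement. A zero-sum sequence over $G$ is \emph{short} if its length lies in $[1,\exp(G)]$. A sequence with no non-empty zero-sum subsequence is \emph{zero-sumfree}. The least length that forces $k$ disjoint non-empty zero-sum subsequences is denoted by $\mathsf{D}_k(G)$.

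\medskip
We need the direct results for rank at most two; see \cite[Theorems 5.8.3 and 6.1.5]{GHK}.

\begin{theorem}\label{ranktwo}
Let $H \simeq C_m \oplus C_{mn}$ with $m,n \ge 1$, and let $k \ge 1$. Then
\[
\eta(H)=2m+mn-2, \quad \mathsf{D}_k(H)=m+kmn-1, \quad \mathsf{s}(H)=2m+2mn-3.
\]
Moreover, for $p$ prime, every sequence of length $3p-2$ over $C_p^2$ has a zero-sum subsequence of length $p$ or $2p$.
\end{theorem}

The last assertion is Olson's equality $\mathsf{D}(C_p^3)=3p-2$ \cite{Olson}, applied after appending a coordinate $1$ to each term. The value of $\mathsf{s}(H)$, which rests on \cite{ReiherK}, is used only for Theorem \ref{EGZ}.

Next come the standard facts on cyclic groups. For (1) see \cite[Theorem 5.1.10]{GHK}. For (2) see \cite[Section 4]{SC}; the case of length $2n-3$ is due to Flores and Ordaz \cite{FO}.

\begin{theorem}\label{cyclic}
Let $S$ be a sequence over $C_n$, where $n \ge 2$.
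\begin{enumerate}
\item If $S$ is zero-sumfree and $|S|=n-1$, then $S=b^{n-1}$ for a generator $b$.
\item Suppose that $S$ has no zero-sum subsequence of length $n$. Then $|S| \le 2n-2$. If $|S|=2n-2$, then $S=c^{n-1}d^{n-1}$ with $c \neq d$. If $|S|=2n-3$, then some element has multiplicity $n-1$ in $S$.
\end{enumerate}
\end{theorem}

From linear algebra we use the Rado--Horn theorem \cite{Horn}; see also \cite{Edmonds}.

\begin{theorem}\label{horn}
A finite family of vectors can be partitioned into $k$ linearly independent subfamilies if and only if every subspace $E$ contains at most $k \dim E$ of its members.
\end{theorem}

Three pieces of terminology will be convenient. A \emph{proper coset} of a group $H$ is a set $k+K$, where $K$ is a subgroup and $k \in H \setminus K$. For a sequence $R$ over $H$ we put
\[
X(R)=\{x \in H \colon Rx \text{ has no zero-sum subsequence of length in } [1,\exp(H)-1]\}.
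\]
Finally, for a prime $p \mid \exp(H)$, a \emph{$p$-block} is a sequence over $H$ with length in $[1,p]$ and sum in $pH$. If a sequence over $H$ has no short zero-sum subsequence, then the sums of disjoint $p$-blocks in it form a sequence over $pH$ with no short zero-sum subsequence, because $\exp(pH)=\exp(H)/p$.

\section{Main results}
\label{sec_results}

Our purpose is to prove the following theorem, which is \cite[Theorem 3.1]{GS}.

\begin{theorem}\label{eta}
For all integers $m \ge 1$ and $n \ge 2$,
\[
\eta(C_2 \oplus C_{2m} \oplus C_{2m})=6m+2 \quad \text{and} \quad \eta(C_2 \oplus C_{2m} \oplus C_{2mn})=4m+2mn.
\]
\end{theorem}

The proof consists of Lemmas \ref{plane}--\ref{cycles} and the first argument of Section \ref{sec_proofs}. The reduction to a statement on proper cosets is that of \cite{GS}: Lemma \ref{coset} is equivalent to \cite[Lemma 4.3(1)]{GS}, and Lemma \ref{cycles} is their closing argument, phrased in terms of a graph. What changes is the proof of Lemma \ref{coset}.

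We prove it by induction on $m$, following the approach of van Emde Boas \cite{EB} to the Davenport constant (see also \cite{Gao}). That approach assumed Property C, which says that a sequence of length $3p-3$ over $C_p^2$ with no short zero-sum subsequence has the form $(uvw)^{p-1}$. Property C was established only later, as a consequence of Property B \cite{ReiherB}. The new point is that a weaker dichotomy, Lemma \ref{plane}, suffices and has a short proof.

Two ideas in the proof of Lemma \ref{plane} are borrowed. Polynomials of small degree that vanish at the subsums of a few terms appear in \cite{ReiherB}. Partitioning a sequence into small parts, with weights on each part that lower degrees while controlling lengths, is the method of Liu \cite{Liu}. Liu applies it with larger parts and quartics, and combines it with Property C to obtain Property D.

\medskip
For completeness we also derive the two companion results, \cite[Theorems 3.2 and 3.4]{GS}, again without Properties B and C. Recall that $m$ has \emph{Property D} if all sequences of length $4m-4$ over $C_m^2$ with no zero-sum subsequence of length $m$ are of the form $T^{m-1}$.

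\begin{theorem}\label{EGZ}
For all $m \ge 1$ one has $\mathsf{s}(C_2 \oplus C_{2m} \oplus C_{2m})=8m+1$. If $m$ has Property D and $n \ge 2$, then $\mathsf{s}(C_2 \oplus C_{2m} \oplus C_{2mn})=4m+4mn-1$.
\end{theorem}

According to the preprint \cite{Liu}, every $m$ has Property D. We do not use this.

\begin{theorem}\label{Dk}
For all $k,m,n \ge 1$,
\[
\mathsf{D}_k(C_2 \oplus C_{2m} \oplus C_{2mn})=
\begin{cases}
2m+2kmn & \text{if } k=1 \text{ or } n \ge 2,\\
2m+2km+1 & \text{if } k \ge 2 \text{ and } n=1.
\end{cases}
\]
\end{theorem}

The case $k=1$ is quoted in \cite{GS} from \cite{EB,ReiherB}. Here it follows from the same lemmas as Theorem \ref{eta}.

\section{Auxiliary results}

We begin with the dichotomy. Lines in $\F_p^2$ are affine lines, and terms on a line are counted with multiplicity. We write
\[
\delta(h)=(1-h_1^{p-1})(1-h_2^{p-1}), \qquad h=(h_1,h_2) \in \F_p^2,
\]
for the indicator function of $0$. It is a polynomial of degree $2p-2$.

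\begin{lemma}\label{plane}
Let $p$ be a prime and let $W$ be a sequence of length $3p-3$ over $\F_p^2$ with no short zero-sum subsequence. Then $W=(uvw)^{p-1}$ with $u,v,w$ pairwise linearly independent, or some linear form takes the value $1$ on all of $X(W)$.
\end{lemma}

\begin{proof}
No multiplicity in $W$ exceeds $p-1$. Call a point \emph{full} if its multiplicity equals $p-1$. Two distinct full points are linearly independent, since $2p-2 \ge \eta(C_p)$.

\medskip
\noindent\textbf{Case 1.} There are two full points, say $W=u^{p-1}v^{p-1}V$.

Suppose that a non-empty $Z \mid V$ has its sum in $\langle u \rangle$. For suitable $i,j \in [0,p-1]$, the sequence $Zu^i0^j$ has sum zero and length $p$ or $2p$. Its translate by $-v$ also has sum zero, and as $\mathsf{D}(C_p^2)<2p$ this translate has a short zero-sum subsequence $-v+A$. Then $Av^{p-|A|}$ is a zero-sum subsequence of $0^{p-1}W$ of length $p$, and deleting its zeros gives a contradiction.

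So $V$ is zero-sumfree modulo $\langle u \rangle$, and hence constant modulo $\langle u \rangle$ by Theorem \ref{cyclic}(1). By symmetry it is also constant modulo $\langle v \rangle$. Thus $V=w^{p-1}$.

\medskip
\noindent\textbf{Case 2.} There is at most one full point.

Theorem \ref{cyclic}(2) applies to the terms on any line, since sums of $p$ terms are invariant under translation. It gives the following.
\begin{itemize}
\item[$(*)$] Every line contains at most $2p-3$ terms of $W$, and at most $2p-4$ unless it passes through a full point.
\end{itemize}
In particular, every line misses at least two points of $\supp(W)$.

\smallskip
\emph{Four points.} We first find $b,u,v,w \in \supp(W)$, no three collinear, such that no point other than $b$ is full. Let $b$ have maximal multiplicity. If $\supp(W)\setminus\{b\}$ meets three lines through $b$, take $u,v,w$ in it on three such lines. Should $u,v,w$ be collinear, take a point $z \neq b$ of the support off their line. At most one of them lies on the line through $b$ and $z$, and we replace that one (or any one) by $z$.

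Otherwise two lines through $b$ cover the support. Then $3p-3 \le 2(2p-3)-\mathsf{v}_b(W)$, so no point is full. Each of the two lines contains two points of the support besides their intersection, and we use these four points instead.

\smallskip
\emph{Three quadratics.} The sequence $W'=W(buv)^{-1}$ has $3(p-2)$ terms, with at most $p-2$ at any point and, by $(*)$, at most $2(p-2)$ on any line. Theorem \ref{horn}, applied to the vectors $(r,1)$ for $r \mid W'$, splits $W'$ into $p-2$ non-collinear triples. For each triple $r_1r_2r_3$ choose $c_i \in \F_p$ with $\sum c_i=1$ and $\sum c_ir_i=0$. The operator
\[
f(h) \longmapsto f(h)-\sum_{i=1}^3 c_i f(h+r_i)
\]
lowers the degree of a polynomial by at least two, because $f(h+r)-f(h)-r\cdot\nabla f(h)$ has degree at most $\deg f-2$ in $h$.

Applying all $p-2$ operators to $\delta$, we get a polynomial $P_{uv}$ of degree at most two. It equals $\delta(h)$ plus a linear combination of the functions $\delta(h+\sigma(A))$ with $A \mid W'$ and $1 \le |A| \le p-2$. Since $W$ has no short zero-sum subsequence,
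\[
P_{uv}(0)=1, \qquad P_{uv}=0 \ \text{ on } \ X(W) \cup \{b,\,u,\,v,\,b+u,\,b+v,\,u+v\}.
\]
Hence the symmetric bilinear form $B_{uv}(h,h')=P_{uv}(h+h')-P_{uv}(h)-P_{uv}(h')+1$ satisfies
\[
B_{uv}(b,u)=B_{uv}(b,v)=B_{uv}(u,v)=1.
\]
Define $P_{uw},B_{uw}$ and $P_{vw},B_{vw}$ in the same way. Any two of $b,u,v,w$ are distinct points at which some linear form takes the value $1$, so they form a basis of $\F_p^2$.

\smallskip
\emph{The relation.} As $u,v,w$ are not collinear, there are $\alpha,\beta,\gamma \in \F_p$ with $\alpha+\beta+\gamma=1$ and $\alpha u+\beta v+\gamma w=0$. Put
\[
P=\alpha P_{vw}+\beta P_{uw}+\gamma P_{uv}, \qquad B=\alpha B_{vw}+\beta B_{uw}+\gamma B_{uv}.
\]
The linear forms $B_{vw}(v,\cdot)$ and $B_{uw}(u,\cdot)$ both take the value $1$ at $b$ and at $w$, so they are one and the same form $\lambda$. Therefore
\[
B(u,v)=\alpha\lambda(u)+\beta\lambda(v)+\gamma\lambda(w)=0.
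\]
By symmetry $B(u,w)=B(v,w)=0$. Thus $B(u,\cdot)$ and $B(v,\cdot)$ each vanish on a basis, and so $B=0$. This says that $1-P$ is additive. It is therefore a linear form, and it equals $1$ on $X(W)$.
\end{proof}

Either alternative allows us to pass from a proper coset of $pH$ to one of $H$.

\begin{lemma}\label{lift}
Let $p$ be a prime, let $H$ be a group with $H/pH \simeq C_p^2$, and let $\pi \colon H \to H/pH$ be the canonical map. Let $W$ be a sequence of length $3p-3$ over $H$ such that $\pi(W)$ has no short zero-sum subsequence. Let $X \subseteq H$, and let $k+K$ be a proper coset of $pH$. Suppose that, for every $x \in X$ and every non-empty $Z \mid Wx$ with $\sigma(Z) \in pH$,
\begin{enumerate}
\item $|Z| \ge p$, and
\item $\sigma(Z) \in k+K$ if $|Z|<2p$.
\end{enumerate}
Then $X$ lies in a proper coset of $H$.
\end{lemma}

\begin{proof}
We may assume that $X$ is non-empty. By (1) we have $\pi(X) \subseteq X(\pi(W))$. If a linear form equals $1$ on this set, we are done. So by Lemma \ref{plane} we may assume that $\pi(W)=(uvw)^{p-1}$ with $u,v,w$ pairwise independent. Fix $x \in X$.

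We first check that the condition $|Z|<2p$ in (2) always holds. Suppose that $\ell=|Z| \ge 2p$, and delete one term of $Z$ to get $Z' \mid W$. The sequence $\pi(Z')0^{3p-1-\ell}$ has length $3p-2$, so it has a zero-sum subsequence of length $p$ or $2p$. Length $p$ would give a short zero-sum subsequence of $\pi(W)$, as fewer than $p$ zeros were added. Length $2p$ uses at least $\ell-p+1$ terms of $Z'$, and the remaining terms of $Z$ contradict (1).

Now order the terms of $W$ above each of $u,v,w$. For $i,j,l \in [0,p-1]$, let $Z_{ijl}$ consist of the first $i$ terms above $u$, the first $j$ above $v$, and the first $l$ above $w$. For each $h \in H/pH$ the equation $iu+jv+lw=h$ has $p$ solutions, among which each of $i,j,l$ takes every value once. Hence
\[
\tau=\sum_{iu+jv+lw=h} \sigma(Z_{ijl})
\]
does not depend on $h$. For $h=0$ exactly one $Z_{ijl}$ is empty, so (2) gives $\tau \in (p-1)k+K$. For $h=-\pi(x)$ we apply (2) to the sequences $Z_{ijl}x$ and get $\tau+px \in pk+K$. Thus $X$ lies in $\{y \in H \colon py \in k+K\}$, which is a proper coset of $H$.
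\end{proof}

\begin{lemma}\label{coset}
Let $H \simeq C_m \oplus C_{mn}$ with $m \ge 1$ and $n \ge 2$. If $R$ is a sequence of length $\eta(H)-1$ over $H$ with no short zero-sum subsequence, then $X(R)$ lies in a proper coset of $H$.
\end{lemma}

\begin{proof}
We use induction on $m$. If $m=1$, then $R=b^{n-1}$ for a generator $b$, and $X(R)=\{b\}$.

Let $p$ be a prime divisor of $m$. Then $pH \simeq C_{m/p} \oplus C_{mn/p}$, and $|R|=pt+3p-3$ with $t=\eta(pH)-1$. Since $\eta(C_p^2)=3p-2$, we can remove $t$ disjoint $p$-blocks from $R$. Let $R'$ be the sequence of their sums, and let $W$ be what is left of $R$. The sequence $R'$ over $pH$ has no short zero-sum subsequence. As $t+1=\eta(pH)$, there is no $p$-block in $W$, and so $|W|=3p-3$.

Let $x \in X(R)$, and let $Z \mid Wx$ be non-empty with $\sigma(Z) \in pH$. A short zero-sum subsequence of $R'\sigma(Z)$ must use the term $\sigma(Z)$. If it has length $j$, it yields a non-empty zero-sum subsequence of $Rx$ of length at most $|Z|+p(j-1)$, whence
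\[
|Z|+p(j-1) \ge mn.
\]
There is such a subsequence, with $j \le mn/p$, so $|Z| \ge p$. If $|Z|<2p$, there is none with $j<mn/p$, which means that $\sigma(Z) \in X(R')$. By induction $X(R')$ lies in a proper coset of $pH$, and Lemma \ref{lift} completes the proof.
\end{proof}

The next lemma is the link with rank three.

\begin{lemma}\label{cycles}
Let $H$ be a subgroup of $G$ with $G/H \simeq C_2^3$, and let $T$ be a sequence over $G$ that meets at least six non-zero classes modulo $H$. Then no proper coset of $H$ contains the set
\[
H \cap \{\sigma(Z) \colon Z \mid T,\ |Z| \in \{3,4\}\}.
\]
\end{lemma}

\begin{proof}
Choose a basis $f_1,f_2,f_3$ of $G/H$ such that $T$ meets every non-zero class except possibly $f_1+f_2+f_3$, and put $f_0=0$. Label each edge $ij$ of the complete graph on $\{0,1,2,3\}$ by a term of $T$ in the class $f_i+f_j$. The labels along any cycle have their sum in $H$. Each edge lies on two of the four triangles and on two of the three $4$-cycles. If all seven cycle sums were in $k+K$, we would get $4k \equiv 3k \pmod K$, that is, $k \in K$.
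\end{proof}

This is all that Theorem \ref{eta} requires. The remaining two lemmas serve only for the companion results. The first is the known bound $\nu(H) \le \mathsf{D}(H)-2$ for the invariant of van Emde Boas; see \cite{GY} for its history.

\begin{lemma}\label{nu}
Let $H \simeq C_m \oplus C_{mn}$ be non-trivial, and let $R$ be a zero-sumfree sequence of length $\mathsf{D}(H)-2$ over $H$. Then $Y(R)=\{x \in H \colon Rx \text{ is zero-sumfree}\}$ lies in a proper coset of $H$.
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=1$, Theorem \ref{cyclic}(1) shows that $Y(R)$ is empty or consists of one non-zero element. Let $p \mid m$ be prime, let $\pi \colon H \to H/pH$ be the canonical map, and put $t=\mathsf{D}(pH)-1$, so that $|R|=pt+2p-3$. Remove $p$-blocks from $R$ as long as possible. Let $R'$ be the sequence of their sums and $W$ the rest. Then $|R'| \le t$ and $|W| \le 3p-3$. For $x \in Y(R)$, the sequence $\pi(Rx)$ does not have $t+1$ disjoint non-empty zero-sum subsequences.

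If $|R'|=t$, then $|W| \ge 2p-3$ and $\pi(Wx)$ is zero-sumfree for every $x \in Y(R)$. Apply to $\delta$ the operators $f(h) \mapsto f(h)-f(h+r)$, one for each term $r$ of $\pi(W)$. The result has degree at most one, equals $1$ at $0$, and vanishes on $\pi(Y(R))$. This proves the claim.

Otherwise $|R'|=t-1$ and $|W|=3p-3$. Let $x \in Y(R)$, and let $Z \mid Wx$ be non-empty with $\sigma(Z) \in pH$. Then $\sigma(Z) \in Y(R')$. Moreover $\pi(WxZ^{-1})$ is zero-sumfree, so it has at most $2p-2$ terms and $|Z| \ge p$. We conclude by induction and Lemma \ref{lift}.
\end{proof}

The second takes the place of \cite[Lemma 4.1]{GS}. Call a sequence over $H$ \emph{extremal} if it has length $\mathsf{s}(H)-1$ and no zero-sum subsequence of length $\exp(H)$.

\begin{lemma}\label{rigid}
Let $H \simeq C_m \oplus C_{mn}$, where $m$ has Property D and $n \ge 2$, and let $R$ be extremal over $H$. There are distinct $r_1,r_2 \in H$ with the following properties.
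\begin{enumerate}
\item For each $r \in \{r_1,r_2\}$, the sequence $R$ has a subsequence $r^{2m-1}A_1 \cdots A_{n-2}$ with $|A_i|=m$ and $\sigma(A_i)=mr$ for all $i$.
\item The only extremal sequence divisible by $R(r_1r_2)^{-1}$ is $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m=1$ this follows from Theorem \ref{cyclic}(2). Let $m \ge 2$, and let $\pi \colon H \to H/mH \simeq C_m^2$ be the canonical map. Since $\mathsf{s}(C_m^2)=4m-3$, we can write $R=A_1 \cdots A_{2n-2}W$ with $|A_i|=m$, $\sigma(A_i) \in mH \simeq C_n$ and $|W|=4m-4$. In every such decomposition, Theorem \ref{cyclic}(2) shows that the $\sigma(A_i)$ form a sequence $c^{n-1}d^{n-1}$ with $c \ne d$, and that $\pi(W)$ has no zero-sum subsequence of length $m$. By Property D, $\pi(W)$ consists of four elements, each of multiplicity $m-1$.

We claim that each $A=A_i$ equals $r^m$ for some $r$ with $r^{m-1} \mid W$. Let $r \mid A$. There is $V \mid W$ with $|V|=m-1$ and $\sigma(Vr) \in mH$, and exchanging $V$ with $Ar^{-1}$ gives another decomposition. Compare the two remainders. If $\pi(V)$ is constant, then so is $\pi(Ar^{-1})$, and both equal $\pi(r)^{m-1}$. If not, then $\supp(\pi(Ar^{-1})) \subseteq \supp(\pi(W))$. As $r$ was arbitrary, in all cases $\supp(\pi(A)) \subseteq \supp(\pi(W))$. Since $\pi(A) \nmid \pi(W)$, the sequence $\pi(A)$ is constant. Exchanging a term of $A$ with an unequal term of $W$ in the same class would alter exactly one term of $c^{n-1}d^{n-1}$ and destroy this form. The claim follows.

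Choose $r_1^m$ and $r_2^m$ among the $A_i$ with sums $c$ and $d$. Then (1) holds, and $\pi(r_1) \neq \pi(r_2)$ because $(r_1r_2)^{m-1} \mid W$. By the claim, all non-zero multiplicities in the image under $\pi$ of an extremal sequence are $-1$ modulo $m$. So if $R(r_1r_2)^{-1}h_1h_2$ is extremal, then $\pi(h_i)=\pi(r_i)$ after renumbering. This sequence has a decomposition with parts $r_1^{m-1}h_1$ and $r_2^{m-1}h_2$, and the claim gives $h_i=r_i$.
\end{proof}

\section{Proofs of the main results}
\label{sec_proofs}

Throughout, $G=\langle e_1 \rangle \oplus \langle e_2 \rangle \oplus \langle e_3 \rangle$, where $e_1,e_2,e_3$ have orders $2,2m,2mn$. We put $H=2G \simeq C_m \oplus C_{mn}$, so that $G/H \simeq C_2^3$, and
\[
E=e_1(e_1+e_2)(e_1+e_3)(e_1+e_2+e_3).
\]
Given a sequence $S$ over $G$, remove $2$-blocks from it as long as possible. Let $R$ be the sequence of their sums and $T$ the rest. The terms of $T$ lie in distinct non-zero classes modulo $H$, so
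\begin{equation}\label{count}
|T| \le 7 \quad \text{and} \quad 2|R|+|T| \ge |S|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{eta}]
Let $S$ have no short zero-sum subsequence. Then neither has $R$, so $|R| \le \eta(H)-1$. For $n=1$, \eqref{count} gives $|S| \le 2(3m-3)+7=6m+1$.

Let $n \ge 2$, and suppose that $|S|=4m+2mn=2(\eta(H)-1)+6$. By \eqref{count} we have $|R|=\eta(H)-1$ and $|T| \ge 6$. Let $Z \mid T$ with $|Z| \in \{3,4\}$ and $\sigma(Z) \in H$. A non-empty zero-sum subsequence of $R\sigma(Z)$ of length less than $mn$ would yield one of $S$ of length at most $4+2(mn-2)=2mn$. Hence $\sigma(Z) \in X(R)$. By Lemma \ref{coset} all these sums lie in a proper coset of $H$, contrary to Lemma \ref{cycles}. This proves the upper bounds.

The lower bounds are known \cite{EEGKR}, and are given by the sequences
\[
e_2^{2m-1}e_3^{2m-1}(e_2+e_3)^{2m-1}E \quad (n=1)
\]
and
\[
e_1e_2^{2m-1}\,e_3^{2mn-1}(e_1+e_3)(e_2+e_3)^{2m-1} \quad (n \ge 2),
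\]
of lengths $6m+1$ and $4m+2mn-1$. Indeed, in a short zero-sum subsequence either no term involves $e_3$, or there are $2mn$ terms and all of them do. For $n=1$ the same holds for $e_2$. This leaves only $e_1$ and $f^{2m-1}(e_1+f)$ with $f \in \{e_2,e_3,e_2+e_3\}$, and each of these has sum $e_1$. For $n \ge 2$, reduction modulo $\langle e_3 \rangle$ gives in both cases a non-empty zero-sum subsequence of $e_1e_2^{2m-1}$, and there is none.
\end{proof}

We turn to the companion results. The exchange argument in the next proof is taken from \cite{GS}.

\begin{proof}[Proof of Theorem \ref{EGZ}]
Appending $2mn-1$ zeros to the two sequences above gives the lower bounds. Suppose that $S$ has length $8m+1$ if $n=1$, or $4m+4mn-1$ if $n \ge 2$, and has no zero-sum subsequence of length $2mn$. Form $R$ and $T$ as before, but removing only pairs of terms that are congruent modulo $H$. Then $|T|$ is odd and at most $8$, so \eqref{count} still holds, and $R$ has no zero-sum subsequence of length $mn$. For $n=1$ we get $|R| \ge 4m-3=\mathsf{s}(H)$, a contradiction. For $n \ge 2$ we get that $R$ is extremal and $|T|=7$. The sums of any other $|R|$ disjoint pairs of congruent terms also form an extremal sequence.

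Take $r_1,r_2$ from Lemma \ref{rigid}, and removed pairs $g_1g_1'$ and $g_2g_2'$ with these sums. We show that $g_i=g_i'$ for some $i$. If the class of some $g_i$ contains a term $t$ of $T$, then $t$ can replace either member of that pair, and Lemma \ref{rigid}(2) gives $t+g_i=r_i=t+g_i'$. Otherwise all four terms lie in the one class that $T$ misses, and Lemma \ref{rigid}(2) gives
\[
\{g_1+g_2,\ g_1'+g_2'\}=\{r_1,r_2\}=\{g_1+g_2',\ g_1'+g_2\}.
\]
So $g_1+g_2$ equals $g_1+g_2'$ or $g_1'+g_2$, as required.

Put $g=g_i=g_i'$, so that $r_i=2g$. The translate $-g+S$ has no zero-sum subsequence of length $2mn$ either. By Lemma \ref{rigid}(1) it contains a product $C$ of $2m-1$ zero-sum pairs, one of them $0^2$, and $n-2$ zero-sum sequences of length $2m$. Thus $|C|=2mn-2$, and $C$ has zero-sum subsequences of all lengths in $[0,2mn-2]$. By Theorem \ref{eta} there are $\eta(G)+1$ terms outside $C$. They include two zeros or $\eta(G)$ non-zero terms, and hence a zero-sum subsequence with length in $[2,2mn]$. Completing it from $C$ to length $2mn$ gives a contradiction.
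\end{proof}

\begin{proof}[Proof of Theorem \ref{Dk}]
The sequence $e_1e_2^{2m-1}e_3^{2kmn-1}$ shows that $\mathsf{D}_k(G) \ge 2m+2kmn$.

Suppose that $S$ is zero-sumfree of length $2m+2mn=2\mathsf{D}(H)+2$, and form $R$ and $T$ as in \eqref{count}. Then $|R| \le \mathsf{D}(H)-1$, so $|T| \ge 4$, and $T$ has a non-empty subsequence with sum in $H$. Every such sum lies in $Y(R)$, so in fact $|R| \le \mathsf{D}(H)-2$. By \eqref{count}, equality holds and $|T| \ge 6$. This contradicts Lemmas \ref{cycles} and \ref{nu}, and settles the case $k=1$.

For $n \ge 2$ and $k \ge 2$ we have $2m+2kmn \ge \eta(G)$. So we can remove a short zero-sum subsequence and use induction on $k$.

Let $n=1$ and $k \ge 2$. Put $d=\mathsf{D}_k(H)=m+km-1 \ge 2$, and let $|S|=2m+2km+1=2d+3$. Removing $d-2$ disjoint $2$-blocks leaves at least seven terms. Seven terms over $C_2^3$ contain two disjoint non-empty zero-sum subsequences. Indeed, either they contain a short one, which leaves at least five terms, or they are the seven non-zero elements, which split into zero-sum sets of sizes three and four. So $S$ has $d$ disjoint non-empty subsequences with sums in $H$, and the upper bound follows.

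For the lower bound we use the example of \cite{GS},
\[
(e_2+e_3)^{2(k-1)m-1}e_2^{2m-1}e_3^{2m-2}E,
\]
of length $2m+2km$. Suppose that it has $k$ disjoint non-empty zero-sum subsequences. Only $2km-1$ terms involve $e_3$, so one of these subsequences avoids $e_3$ and equals $e_2^{2m-1}e_1(e_1+e_2)$. Since $e_3^{2m-2}(e_1+e_3)$ is zero-sumfree, each of the other $k-1$ has at least $2m$ terms involving $e_2$. Their product therefore contains all $2(k-1)m$ remaining terms of this kind. Among them is $e_1+e_2+e_3$, so the product also contains $e_1+e_3$. The number of its terms involving $e_3$ thus lies strictly between $2(k-1)m$ and $2km$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{EEGKR} Y.~Edel, C.~Elsholtz, A.~Geroldinger, S.~Kubertin and L.~Rackham, \emph{Zero-sum problems in finite abelian groups and affine caps}, Q. J. Math. \textbf{58} (2007), 159--186.

\bibitem{Edmonds} J.~Edmonds, \emph{Minimum partition of a matroid into independent subsets}, J. Res. Nat. Bur. Standards \textbf{69B} (1965), 67--72.

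\bibitem{EB} P.~van Emde Boas, \emph{A combinatorial problem on finite abelian groups II}, Report ZW-1969-007, Mathematisch Centrum, Amsterdam, 1969.

\bibitem{FO} C.~Flores and O.~Ordaz, \emph{On the Erd\H{o}s--Ginzburg--Ziv theorem}, Discrete Math. \textbf{152} (1996), 321--324.

\bibitem{Gao} W.~Gao, \emph{On Davenport's constant of finite abelian groups with rank three}, Discrete Math. \textbf{222} (2000), 111--124.

\bibitem{GHK} A.~Geroldinger and F.~Halter-Koch, \emph{Non-unique factorizations. Algebraic, combinatorial and analytic theory}, Chapman \& Hall/CRC, 2006.

\bibitem{GY} A.~Geroldinger and W.~Yang, \emph{On a classical zero-sum invariant}, arXiv:2608.19090.

\bibitem{GS} B.~Girard and W.~A.~Schmid, \emph{Direct zero-sum problems for certain groups of rank three}, J. Number Theory \textbf{197} (2019), 297--316; arXiv:1806.07636.

\bibitem{Horn} A.~Horn, \emph{A characterization of unions of linearly independent sets}, J. London Math. Soc. \textbf{30} (1955), 494--496.

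\bibitem{Liu} M.~Liu, \emph{Restricted sums in the prime affine plane and rank-two Property D}, arXiv:2612.07936; revised as \emph{Prescribed sums at the sharp threshold in the prime affine plane}.

\bibitem{Olson} J.~E.~Olson, \emph{A combinatorial problem on finite abelian groups I}, J. Number Theory \textbf{1} (1969), 8--10.

\bibitem{ReiherK} C.~Reiher, \emph{On Kemnitz' conjecture concerning lattice-points in the plane}, Ramanujan J. \textbf{13} (2007), 333--337.

\bibitem{ReiherB} C.~Reiher, \emph{A proof of the theorem according to which every prime number possesses Property B}, Ph.D. thesis, Universit\"at Rostock, 2010.

\bibitem{SC} S.~Savchev and F.~Chen, \emph{Long $n$-zero-free sequences in finite cyclic groups}, Discrete Math. \textbf{308} (2008), 1--8; arXiv:math/0604356.

\bibitem{Schmid} W.~A.~Schmid, \emph{Restricted inverse zero-sum problems in groups of rank two}, Q. J. Math. \textbf{63} (2012), 477--487; arXiv:1007.0257.

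\end{thebibliography}

\end{document}
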